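\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\wX{\widetilde X}
\def\ep{\epsilon}
\def\dbar{\overline\partial}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\vol{\operatorname{vol}}
\def\Teich{\operatorname{Teich}}

\begin{document}

\title[Kra's theta conjecture for complex manifolds]
{Kra's theta conjecture for complex manifolds,\\ with the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Poincar\'e series operator of a non-amenable covering of a compact complex manifold is a strict contraction on integrable holomorphic sections. This holds in every dimension and for every Hermitian vector bundle. For sufficiently positive bundles, we show that the difference between $1$ and the norm of the operator is comparable to the bottom of the spectrum of the covering, with constants which do not depend on the covering. For quadratic differentials on a closed Riemann surface, this difference is therefore comparable to $1-\delta$, where $\delta$ is the critical exponent of the covering surface.
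\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Mc89}, McMullen studied the operator $\Theta$ which sums an integrable holomorphic quadratic differential over the sheets of a covering $Y\to X$, where $X$ is a hyperbolic Riemann surface of finite area. He proved that $\|\Theta\|=1$ when the covering is amenable, and that $\|\Theta\|<1$ when it is not. For the universal covering, this inequality was Kra's theta conjecture. The theorem is the analytic basis of his approach to Thurston's skinning map in \cite{Mc90}. In \cite{BD92, BD96}, Barrett and Diller gave another proof of Kra's conjecture, together with effective estimates. In higher dimensions, the work on Poincar\'e series known to us deals with their convergence, non-vanishing and surjectivity, see \cite{Ea69, Ko95, LZ16}, rather than with the norm of $\Theta$.

Two questions remain. Does the dichotomy hold for complex manifolds of any dimension? And which invariant of the covering determines the size of the gap $1-\|\Theta\|$? In this paper we answer both. The dichotomy holds in every dimension and for every Hermitian holomorphic vector bundle $E$, provided the Poincar\'e series do not all vanish. When $X$ is compact and $E$ is sufficiently positive, we show that
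$$
c\,\lambda_0(Y)\,\,\leq\,\,1-\|\Theta\|\,\,\leq\,\,C\,\lambda_0(Y)
$$
for all coverings $Y$ of $X$. Here $\lambda_0(Y)$ is the bottom of the spectrum of the Laplacian, and $c,C>0$ do not depend on $Y$. As far as we know, this estimate is new even for quadratic differentials on closed surfaces. McMullen measures non-amenability by an isoperimetric constant, and Example \ref{cheeger} shows that this constant does not determine the order of the gap.

We start from McMullen's observation that if little mass is lost in summing a section $\phi$ to $\psi=\Theta\phi$, then $\phi$ must point almost in the direction of $\psi$ on the sheets which carry its mass. The new point is that the loss of mass is a Dirichlet energy. It bounds the energy of the function $(|\phi|/|\psi|)^{1/2}$ on a fiber of the covering. Conversely, the square of a function of small energy can be used to distribute $\psi$ over the sheets, with a loss bounded by that energy.

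The lower bound for the gap does not require $X$ to be compact, and it applies to all hyperbolic surfaces of finite area. Our proof of the matching upper bound does use compactness, and we leave the exact rate for punctured surfaces open.

\section{Background}\label{background}

Throughout, $X$ is a connected complex manifold of dimension $n\geq1$ whose fundamental group $\Gamma$ is finitely generated. We fix a continuous positive volume form $dv$ on $X$, and a holomorphic vector bundle $E\to X$ with a continuous Hermitian metric. All coverings are unramified and connected. They need not be Galois. We use the same symbols for objects on $X$ and for their pull-backs to a covering.

For a covering $\pi:Y\to X$, denote by $A(Y)$ the Banach space of holomorphic sections $\phi$ of $E$ over $Y$ with
$$
\|\phi\|\,\,=\,\,\int_Y|\phi|\,dv\,\,<\,\,\infty .
$$
If $E=K_X^2$, the metric can be chosen so that $|\phi|\,dv$ is the density which $\phi$ defines intrinsically. For $n=1$, $A(Y)$ is then the usual space of integrable quadratic differentials. The Poincar\'e series operator is
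$$
\Theta_Y:A(Y)\to A(X),\qquad (\Theta_Y\phi)(x)\,\,=\,\,\sum_{y\in\pi^{-1}(x)}\phi(y).
$$
By the mean value inequality, the series converges absolutely and locally uniformly, and $\|\Theta_Y\|\leq1$.

Fix a finite symmetric generating set $S$ of $\Gamma$, with word length $|\alpha|$. The group $\Gamma$ acts on the right on the fiber $Y_0$ of $Y$ over the base point. For a real function $u\in\ell^2(Y_0)$, set
$$
\cE(u)\,\,=\,\,\sum_{s\in S}\sum_{y\in Y_0}|u(ys)-u(y)|^2,
\qquad
\lambda(Y)\,\,=\,\,\inf_{\|u\|_2=1}\cE(u).
$$
Then $\lambda(Y)\leq4|S|$, and the infimum may be taken over non-negative, finitely supported functions. By the triangle inequality,
\begin{equation}\label{word}
\sum_{y\in Y_0}|u(y\alpha)-u(y)|^2\,\,\leq\,\,|\alpha|^2\,\cE(u),\qquad \alpha\in\Gamma .
\end{equation}
In particular, a change of $S$ changes $\lambda(Y)$ by a bounded factor, independently of $Y$. The covering is \emph{amenable} if $\lambda(Y)=0$. This is equivalent to the existence of F\o lner sets in $Y_0$, and, for a Galois covering, to the amenability of the covering group.

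When $X$ is compact, we also fix a Riemannian metric on $X$ and set
$$
\lambda_0(Y)\,\,=\,\,\inf\Big\{\int_Y|\nabla U|^2\;:\;U\in C^\infty_c(Y),\ \int_YU^2=1\Big\}.
$$
We then denote by $F$ a relatively compact measurable fundamental domain in the universal covering $\wX$. We denote by $\chi\geq0$ a function in $C^\infty_c(\wX)$ with $\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}z)=1$.

The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on the covering $Y$.

\section{Statement of the main result}\label{statement}

We begin with the positivity condition needed for the upper bound.

\begin{definition}\label{regular}
Suppose that $X$ is compact. The second moment of $\sigma\in A(\wX)$ is
$$
\sum_{\alpha\in\Gamma}(1+|\alpha|)^2\int_{\alpha F}|\sigma|\,dv .
$$
The bundle $E$ is \emph{regular} if there is $\sigma\in A(\wX)$ with finite second moment whose Poincar\'e series $\psi=\Theta_{\wX}\sigma$ satisfies $\int_X|\psi|^{-1}dv<\infty$.
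\end{definition}

This condition does not depend on $S$, $F$, $dv$ or the metric on $E$. Our main theorem is as follows.

\begin{theorem}\label{main}
Assume that $A(X)$ is finite dimensional, as is the case when $X$ is compact.
\begin{enumerate}
\item There is $c>0$ such that, for every covering $Y\to X$,
$$
\|\Theta_Y\|\,\,\leq\,\,1-c\,\lambda(Y).
$$
\item Suppose that $Y$ is covered by a Galois covering $Z$ of $X$ with $\Theta_Z\neq0$. Then $\|\Theta_Y\|=1$ if and only if $Y$ is amenable. In that case, $\Theta_Y$ maps the open unit ball of $A(Y)$ onto a set containing the open unit ball of $\Theta_Z(A(Z))$.
\item If $X$ is compact and $E$ is regular, there are $c,C>0$ such that, for every covering $Y\to X$,
$$
c\,\lambda_0(Y)\,\,\leq\,\,1-\|\Theta_Y\|\,\,\leq\,\,C\,\lambda_0(Y).
$$
\end{enumerate}
\end{theorem}

Taking $Z=Y$ in (2), we see that a Galois covering has $\|\Theta_Y\|=1$ exactly when its group is amenable and $\Theta_Y\neq0$. The last condition cannot be dropped. For example, if $X$ is compact and $E$ is the trivial line bundle, then $A(Y)=0$ for every infinite Galois covering. Indeed, the modulus of an integrable holomorphic function tends to $0$ at infinity, so the maximum principle applies.

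Part (3) covers the standard situations.

\begin{proposition}\label{examples}
Let $X$ be compact. The bundle $E$ is regular in each of the following cases.
\begin{enumerate}
\item[(a)] $E=V\otimes L^k$, where $V$ is any holomorphic vector bundle of positive rank, $L$ is an ample line bundle, and $k\geq k_0(X,V,L)$.
\item[(b)] $\wX$ is a bounded symmetric domain, and $E=K_X^m$ is globally generated, with $m\geq2$.
\end{enumerate}
\end{proposition}

Case (b) includes $K_X^m$, for every $m\geq2$, on every closed Riemann surface of genus at least two. The next statement contains Kra's conjecture for bounded symmetric domains. Its last assertion has no analogue for Riemann surfaces, which have infinite cyclic coverings.

\begin{corollary}\label{symmetric}
Let $X$ be a compact manifold covered by a bounded symmetric domain $\Omega$, and let $E$ be any Hermitian holomorphic vector bundle on $X$. Then $\|\Theta_\Omega\|<1$. If $\Omega$ is irreducible of rank at least two, there is $\ep>0$ such that $\|\Theta_Y\|\leq1-\ep$ for every infinite covering $Y$ of $X$.
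\end{corollary}

\section{The defect of a section}\label{defect}

For vectors $v$ and $w\neq0$ in a Hermitian space, set
$$
\Delta(v,w)\,\,=\,\,|v|-\frac{\Re\langle v,w\rangle}{|w|}\,\,\geq\,\,0 .
$$
Let $\phi\in A(Y)$, and suppose that $\psi=\Theta_Y\phi$ is not identically zero. The zero set of $\psi$ has measure zero. Summing over the fibers gives $\int_Y\Re\langle\phi,\psi\rangle|\psi|^{-1}dv=\|\psi\|$, so
\begin{equation}\label{loss}
\|\phi\|-\|\psi\|\,\,=\,\,\int_Y\Delta(\phi,\psi)\,dv .
\end{equation}
We call this number the \emph{defect} of $\phi$. We write $\R_+=[0,\infty)$.

\begin{lemma}\label{elementary}
We have
$$
\dist(v,\R_+w)^2\,\,\leq\,\,2\,|v|\,\Delta(v,w).
$$
Moreover, $\Delta(v,w)\leq2|v-tw|$ for $t\geq0$, and
$$
\Delta(v,w)\,\,\leq\,\,\frac{|v-tw|^2}{2t|w|}\qquad\text{for }t>0.
$$
\end{lemma}

\begin{proof}
We may assume that $v\neq0$. Let $\theta$ be the real angle between $v$ and $w$, so $\Delta=|v|(1-\cos\theta)$. If $\theta\leq\pi/2$, the distance is $|v|\sin\theta$, and $\sin^2\theta\leq2(1-\cos\theta)$. If $\theta>\pi/2$, the distance is $|v|$, and $\Delta\geq|v|$. This proves the first inequality.

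The second holds because $\Delta(\cdot,w)$ is $2$-Lipschitz and vanishes at $tw$. The third follows from
$$
|v-tw|^2\,\,=\,\,(|v|-t|w|)^2+2t|w|\,\Delta(v,w). \qedhere
$$
\end{proof}

The next lemma is where holomorphy enters. Denote by $B$ the unit ball of $\C^n$, by $B'$ the concentric ball of radius $1/2$, and by $e_1$ the first basis vector of $\C^r$.

\begin{lemma}\label{local}
Let $h$ be a continuous Hermitian metric on $\overline B\times\C^r$ with $M^{-1}|\cdot|\leq|\cdot|_h\leq M|\cdot|$. Let $\phi$ be a $\C^r$-valued holomorphic function near $\overline B$, and set $u=(|\phi|_h/|e_1|_h)^{1/2}$. Then, for $z,z'\in B'$,
$$
|u(z)-u(z')|^2\,\,\leq\,\,C\int_B\Delta_h(\phi,e_1).
$$
The integral is with respect to Lebesgue measure, and $C$ depends only on $n$, $r$ and $M$.
\end{lemma}

\begin{proof}
Write $\phi=(f,\phi')$, where $f$ is the first component. Let $q=\dist(\phi,\R_+e_1)$, computed with the standard metric. Then
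\begin{equation}\label{pointwise}
|\Im f|\leq q,\qquad|\phi'|\leq q,\qquad|\phi|\leq\Re f+2q .
\end{equation}
Set
$$
a=|f(0)|,\qquad m=\int_B|\phi|,\qquad R=\int_Bq,\qquad d=\int_B\frac{q^2}{|\phi|},
$$
where the last integrand is $0$ at the zeros of $\phi$. By Lemma \ref{elementary}, $d\leq2M^3\int_B\Delta_h(\phi,e_1)$. By the Cauchy--Schwarz inequality, $R^2\leq md$.

Since $\Re f$ is harmonic, the last inequality in \eqref{pointwise} gives
$$
m\,\,\leq\,\,\vol(B)\,a+2\sqrt{md}\,\,\leq\,\,\vol(B)\,a+\tfrac12m+2d .
$$
Thus $m\leq C(a+d)$, and so $R^2\leq Cd(a+d)$.

The interior estimates for the harmonic functions $\Im f$ and $\phi'$ bound $|\nabla\Im f|$ and $|\phi'|$ on $B'$ by $CR$. By the Cauchy--Riemann equations, $|\nabla\Re f|=|\nabla\Im f|$. Hence $|\phi-f(0)e_1|\leq CR$ on $B'$, and therefore
$$
|u(z)^2-a|^2\,\,\leq\,\,Cd(a+d),\qquad z\in B'.
$$
If $a>d$, this gives
$$
|u(z)-\sqrt a|^2\,\,\leq\,\,\frac{|u(z)^2-a|^2}{a}\,\,\leq\,\,Cd .
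$$
If $a\leq d$, it gives $|u(z)-\sqrt a|^2\leq|u(z)^2-a|\leq Cd$. Applying this at $z$ and at $z'$ proves the lemma.
\end{proof}

\section{Preliminary results}\label{prelim}

\subsection{The defect bounds the energy}

\begin{proposition}\label{lower}
Let $\psi_0\in A(X)$ be non-zero. There are a neighborhood $\mathcal U$ of $\psi_0$ in $A(X)$ and a constant $C$ with the following property. If $Y\to X$ is any covering, $\phi\in A(Y)$, and $\psi=\Theta_Y\phi$ lies in $\mathcal U$, then
$$
\lambda(Y)\,\,\leq\,\,C\,(\|\phi\|-\|\psi\|).
$$
\end{proposition}

\begin{proof}
Let $X'$ be the complement of the zero set of $\psi_0$. This zero set is a proper analytic subset, so $X'$ is connected and $\pi_1(X')\to\pi_1(X)$ is onto. Transporting the fibers and the generators along a path does not change $\lambda(Y)$. We may therefore assume that the base point $x_0$ lies in $X'$, and that each $s\in S$ is represented by a loop $\ell_s$ in $X'$.

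Divide $\ell_s$ into finitely many consecutive arcs, the $j$-th of which lies in the half ball $B'_{s,j}$ of a coordinate ball $B_{s,j}$. We take the balls so small that, near each $\overline{B_{s,j}}$, the section $\psi_0$ is the first member of a holomorphic frame $(\psi_0,e_2,\dots,e_r)$ of $E$.

Convergence in $A(X)$ implies uniform convergence on compact sets. So, for $\psi$ in a neighborhood $\mathcal U$ of $\psi_0$, each $(\psi,e_2,\dots,e_r)$ is still a frame near $\overline{B_{s,j}}$. In these frames, the metric of $E$ satisfies the hypothesis of Lemma \ref{local} with a constant $M$ independent of $\psi$.

Now let $Y$ and $\phi$ be as in the statement, and set $u=(|\phi|/|\psi|)^{1/2}$ wherever $\psi\neq0$. The restriction of $u$ to $Y_0$ is square summable, and
\begin{equation}\label{normu}
\sum_{y\in Y_0}u(y)^2\,\,=\,\,\frac1{|\psi(x_0)|}\sum_{y\in Y_0}|\phi(y)|\,\,\geq\,\,1 .
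\end{equation}
For $y\in Y_0$, lift $\ell_s$ to a path from $y$ to $ys$. Let $B^y_{s,j}$ be the component of $\pi^{-1}(B_{s,j})$ which contains the $j$-th arc of this lift. Applying Lemma \ref{local} to each arc, we get
$$
|u(ys)-u(y)|^2\,\,\leq\,\,C\sum_j\int_{B^y_{s,j}}\Delta(\phi,\psi)\,dv .
$$
For fixed $s$ and $j$, the sets $B^y_{s,j}$, $y\in Y_0$, are pairwise disjoint. Summing over $y$ and $s$, and using \eqref{loss}, gives
$$
\cE(u|_{Y_0})\,\,\leq\,\,C\,(\|\phi\|-\|\psi\|).
$$
By \eqref{normu}, the left side is at least $\lambda(Y)$.
\end{proof}

\subsection{The energy bounds the defect}

Let $Z\to X$ be a Galois covering with group $G$, and let $Y=H\backslash Z$ for a subgroup $H\subset G$. Thus $Y_0=H\backslash G$. Let $F_Z\subset Z$ be a measurable fundamental domain for $G$. Fix $\sigma\in A(Z)$, and set $\psi=\Theta_Z\sigma$. For $u\in\ell^2(Y_0)$ with $u\geq0$ and $\|u\|_2=1$, define
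$$
\phi_u(z)\,\,=\,\,\sum_{\beta\in G}u(H\beta)^2\,\sigma(\beta^{-1}z).
$$
The series converges locally uniformly and is $H$-invariant, so it defines a holomorphic section over $Y$. For $x\in F_Z$ and $y=H\gamma$, write $\phi_u(y,x)$ for $\phi_u(\gamma x)$. Then
$$
\phi_u(y,x)\,\,=\,\,\sum_{\alpha\in G}u(y\alpha^{-1})^2\,\sigma(\alpha x).
$$
Summing over $y$ shows that $\phi_u\in A(Y)$ and that $\Theta_Y\phi_u=\psi$. Since $\psi(x)=\sum_\alpha\sigma(\alpha x)$, we also have
\begin{equation}\label{error}
\phi_u(y,x)-u(y)^2\psi(x)\,\,=\,\,\sum_{\alpha\in G}\big(u(y\alpha^{-1})^2-u(y)^2\big)\,\sigma(\alpha x).
\end{equation}

The following is the usual averaging argument for amenable coverings, compare \cite{Mc89}.

\begin{lemma}\label{amenable}
If $\cE(u_i)\to0$, then $\|\phi_{u_i}\|\to\|\psi\|$.
\end{lemma}

\begin{proof}
By \eqref{error},
$$
\|\psi\|\,\,\leq\,\,\|\phi_u\|\,\,\leq\,\,\|\psi\|+\sum_{\alpha\in G}\Big(\sum_y|u(y\alpha^{-1})^2-u(y)^2|\Big)\int_{\alpha F_Z}|\sigma|\,dv .
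$$
The sum over $y$ is at most $2$. For fixed $\alpha$, it tends to $0$ with $\cE(u)$, by \eqref{word} and the Cauchy--Schwarz inequality. Now apply dominated convergence.
\end{proof}

This argument estimates the error \eqref{error} to first order only. To obtain the sharp rate, we use the fact that $\Delta$ vanishes to second order along the ray $\R_+\psi$.

\begin{proposition}\label{upper}
Suppose that $X$ is compact, that $Z=\wX$, that $\sigma$ has finite second moment, and that $\psi\neq0$. Then, for $0\leq\ep\leq1$,
$$
\|\phi_u\|-\|\psi\|\,\,\leq\,\,C\,\Big(1+\int_X|\psi|^{-\ep}dv\Big)\,\cE(u)^{(1+\ep)/2}.
$$
The constant $C$ depends on $\sigma$ only through a bound for its second moment, and does not depend on $Y$ or $u$.
\end{proposition}

\begin{proof}
Take $F_Z=F$. A compact neighborhood of $\overline F$ is covered by finitely many translates of $F$. So the mean value inequality gives a constant $M$, controlled by the second moment, with
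\begin{equation}\label{moment}
\sum_{\alpha\in\Gamma}(1+|\alpha|)^2|\sigma(\alpha x)|\,\,\leq\,\,M,\qquad x\in F .
\end{equation}
Fix $x\in F$ with $\psi(x)\neq0$. For $y\in Y_0$, set
\begin{align*}
P(y)&=\sum_\alpha|\sigma(\alpha x)|\,|u(y\alpha^{-1})-u(y)|,\\
Q(y)&=\sum_\alpha|\sigma(\alpha x)|\,|u(y\alpha^{-1})-u(y)|^2 .
\end{align*}
The Cauchy--Schwarz inequality gives $P^2\leq MQ$. By \eqref{word} and \eqref{moment},
\begin{equation}\label{PQ}
\sum_yQ(y)\,\,\leq\,\,M\,\cE(u),\qquad\sum_yP(y)^2\,\,\leq\,\,M^2\,\cE(u).
\end{equation}

Denote the left side of \eqref{error} by $e(y)$. The identity $b^2-a^2=2a(b-a)+(b-a)^2$ shows that $|e|\leq2uP+Q$. We apply Lemma \ref{elementary} with $t=u(y)^2$, and abbreviate $\Delta(\phi_u(y,x),\psi(x))$ to $\Delta$.

If $Q\geq uP$, then $\Delta\leq2|e|\leq6Q$. If $Q<uP$, then $u(y)>0$ and $|e|\leq3uP$. In this case,
$$
\Delta\,\,\leq\,\,\min\Big(6uP,\ \frac{9P^2}{2|\psi(x)|}\Big)\,\,\leq\,\,6\,u^{1-\ep}P^{1+\ep}|\psi(x)|^{-\ep}.
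$$
By H\"older's inequality and $\|u\|_2=1$, we have $\sum_yu^{1-\ep}P^{1+\ep}\leq(\sum_yP^2)^{(1+\ep)/2}$. Using \eqref{PQ}, we obtain
$$
\sum_y\Delta(\phi_u(y,x),\psi(x))\,\,\leq\,\,6M\,\cE(u)+6M^{1+\ep}|\psi(x)|^{-\ep}\,\cE(u)^{(1+\ep)/2}.
$$
Integrate over $F$, and use \eqref{loss} and $\cE(u)\leq4|S|$.
\end{proof}

\subsection{The two spectral gaps}

The following comparison goes back to Brooks \cite{Br81} and Burger \cite{Bu86}. We include the proof, since we need it uniformly for all coverings.

\begin{lemma}\label{spectra}
If $X$ is compact, then $c\,\lambda(Y)\leq\lambda_0(Y)\leq C\,\lambda(Y)$.
\end{lemma}

\begin{proof}
Write $Y=H\backslash\wX$. Given a finitely supported $u\geq0$ on $H\backslash\Gamma$, set
$$
U(z)\,\,=\,\,\sum_{\gamma\in\Gamma}u(H\gamma)\,\chi(\gamma^{-1}z).
$$
Then $\int_YU^2\geq\|u\|_2^2\int_{\wX}\chi^2$. On $\gamma_0F$, we have
$$
\nabla U\,\,=\,\,\sum_\gamma\big(u(H\gamma)-u(H\gamma_0)\big)\,\nabla\big(\chi(\gamma^{-1}\,\cdot\,)\big),
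$$
and only those $\gamma$ with $\gamma_0^{-1}\gamma$ in a fixed finite set contribute. By \eqref{word}, $\int_Y|\nabla U|^2\leq C\cE(u)$. Thus $\lambda_0(Y)\leq C\lambda(Y)$.

Conversely, given $U\in C^\infty_c(Y)$, let $u(H\gamma)$ be the mean of $U$ over $\gamma F$. Choose a connected, relatively compact, smooth domain $W\subset\wX$ which contains $F$ and all the $sF$, $s\in S$. Apply the Poincar\'e inequality on each $\gamma W$, and sum over $H\backslash\Gamma$. This gives
$$
\cE(u)\,\,\leq\,\,C\int_Y|\nabla U|^2,\qquad\int_YU^2\,\,\leq\,\,C\Big(\|u\|_2^2+\int_Y|\nabla U|^2\Big).
$$
Since $\lambda(Y)\|u\|_2^2\leq\cE(u)$ and $\lambda(Y)\leq4|S|$, we get $\lambda(Y)\int_YU^2\leq C\int_Y|\nabla U|^2$.
\end{proof}

\subsection{Poincar\'e series with finite second moment}

Surjectivity of the Poincar\'e series operator is known in the two situations of Proposition \ref{examples}, at least for line bundles, see \cite{Ea69, Ko95, LZ16}. We follow the standard arguments, keeping track of the decay.

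\begin{lemma}\label{onto}
In both cases of Proposition \ref{examples}, every holomorphic section of $E$ over $X$ is the Poincar\'e series of a section over $\wX$ with finite second moment.
\end{lemma}

\begin{proof}
The Poincar\'e series of the sections with finite second moment form a subspace $I$ of the finite dimensional space $H^0(X,E)$. We show that a section $\psi$ which is $L^2$-orthogonal to $I$ vanishes. We are free to choose the metrics.

(a) Give $L$ a smooth metric whose curvature $\omega$ is a K\"ahler form, and give $V$ any smooth metric. The function
$$
\rho(z)\,\,=\,\,\sum_\gamma|\gamma|\,\chi(\gamma^{-1}z)
$$
on $\wX$ has bounded first and second derivatives, and $\rho-|\alpha|$ is bounded on $\alpha F$, uniformly in $\alpha$. Choose $b>0$ so that $\sum_\alpha(1+|\alpha|)^4e^{-b|\alpha|}<\infty$. Multiply the metric of $K_X^{-1}\otimes V\otimes L^k$ over $\wX$ by $e^{b\rho}$. The resulting curvature is at least $(k-k_1)\,\omega\otimes\mathrm{Id}$ in the sense of Nakano, with $k_1$ independent of $k$.

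We use the following theorem of H\"ormander and Demailly, \cite{De82}. On a complete K\"ahler manifold, let a Hermitian bundle have Nakano curvature at least $t\,\omega\otimes\mathrm{Id}$, with $t>0$. Then every $\dbar$-closed $L^2$ form $g$ of type $(n,1)$ with values in this bundle equals $\dbar w$ for some $w$ with $\|w\|_{L^2}^2\leq t^{-1}\|g\|_{L^2}^2$.

For $k>k_1$, we thus obtain a section $w$ of $E$ over $\wX$ with $\dbar w=\dbar(\chi\psi)$ and
$$
\int_{\wX}|w|^2e^{b\rho}\,\,\leq\,\,\frac1{k-k_1}\int_{\wX}|\dbar\chi|^2|\psi|^2e^{b\rho}\,\,\leq\,\,\frac C{k-k_1}\int_X|\psi|^2 ,
$$
where $C$ does not depend on $k$. By the Cauchy--Schwarz inequality and the choice of $b$, the holomorphic section $\sigma=\chi\psi-w$ has finite second moment, and
$$
\int_X|\psi-\Theta_{\wX}\sigma|^2\,\,=\,\,\int_F\Big|\sum_\alpha w(\alpha x)\Big|^2\,\,\leq\,\,\frac C{k-k_1}\int_X|\psi|^2 .
$$
As $\psi$ is orthogonal to $\Theta_{\wX}\sigma$, the left side is at least $\int_X|\psi|^2$. So $\psi=0$ once $k>k_1+C$.

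(b) Realize $\wX=\Omega$ as the unit ball of a complex norm $N$ on $\C^n$, and trivialize $E$ by $(dz_1\wedge\dots\wedge dz_n)^m$. Let $\kappa(z)$ be the Bergman kernel on the diagonal. It is bounded below by a positive constant, and $\kappa(e^{it}z)=\kappa(z)$. The invariant metric and volume form are $|\sigma|\,\kappa^{-m/2}$ and $\kappa\,d\mu$, where $\mu$ is Lebesgue measure. So the norm on $A(\Omega)$ is $\int_\Omega|\sigma|\,\kappa^{1-m/2}d\mu$, and the weight is bounded.

By homogeneity, the Bergman distance is comparable to the Kobayashi distance, and the Kobayashi distance from $0$ to $z$ is $\operatorname{artanh}N(z)$. Since $\Gamma$ is cocompact, it follows that
$$
1+|\alpha|\,\,\leq\,\,C\log\frac2{1-N(z)},\qquad z\in\alpha F .
$$
The square of the right side is integrable for $\mu$. Hence every polynomial has finite second moment.

Since $X$ is compact, $|\psi|\leq C\kappa^{m/2}$. Unfolding the orthogonality relation gives the absolutely convergent integrals
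$$
\int_\Omega\sigma\,\overline\psi\,\kappa^{1-m}\,d\mu\,\,=\,\,0
$$
for all polynomials $\sigma$. Take for $\sigma$ the homogeneous component $\psi_j$ of degree $j$ of the Taylor series of $\psi$, and average over the rotations $z\mapsto e^{it}z$. This gives $\int_\Omega|\psi_j|^2\kappa^{1-m}d\mu=0$. Thus every $\psi_j$ vanishes, and so does $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
In case (a), we take $k_0$ so large that $E$ is also globally generated. In both cases, Bertini's theorem then provides a section $\psi$ which is transverse to the zero section. Its zero set is empty or a submanifold of real codimension at least two, and near this set $|\psi|$ is comparable to the distance from it. So $|\psi|^{-1}$ is integrable, and Lemma \ref{onto} provides the section $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

(1) The unit sphere of $A(X)$ is compact, so it is covered by finitely many of the neighborhoods in Proposition \ref{lower}. By homogeneity, there is $c_1>0$ with
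$$
\|\phi\|\,\,\geq\,\,\big(1+c_1\lambda(Y)\big)\,\|\Theta_Y\phi\|
$$
for every covering $Y$ and every $\phi\in A(Y)$. Since $\lambda(Y)\leq4|S|$, we get
$$
\|\Theta_Y\|\,\,\leq\,\,\frac1{1+c_1\lambda(Y)}\,\,\leq\,\,1-\frac{c_1}{1+4|S|c_1}\,\lambda(Y).
$$

(2) If $Y$ is not amenable, then $\|\Theta_Y\|<1$ by (1). If $Y$ is amenable, choose non-negative unit vectors $u_i\in\ell^2(Y_0)$ with $\cE(u_i)\to0$. By Lemma \ref{amenable}, each $\psi\in\Theta_Z(A(Z))$ is the image under $\Theta_Y$ of sections whose norms tend to $\|\psi\|$. This proves the assertion about unit balls. Since some such $\psi$ is non-zero, it also proves that $\|\Theta_Y\|=1$.

(3) The lower bound follows from (1) and Lemma \ref{spectra}. For the upper bound, fix $\sigma$ and $\psi$ as in Definition \ref{regular}. Proposition \ref{upper}, with $\ep=1$, gives $\|\phi_u\|-\|\psi\|\leq C\cE(u)$ for every non-negative unit vector $u$. Hence
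$$
1-\|\Theta_Y\|\,\,\leq\,\,1-\frac{\|\psi\|}{\|\phi_u\|}\,\,\leq\,\,\frac{C}{\|\psi\|}\,\cE(u).
$$
Take the infimum over $u$, and apply Lemma \ref{spectra}. \qed

\begin{proof}[Proof of Corollary \ref{symmetric}]
The group $\Gamma$ is a cocompact lattice in a non-compact semisimple Lie group, so it is not amenable, and $\lambda(\Omega)>0$. If $\Omega$ is irreducible of rank at least two, then $\Gamma$ has Kazhdan's property (T), see \cite{BHV08}. For an infinite covering, $\ell^2(Y_0)$ has no non-zero invariant vector. So $\lambda(Y)$ is bounded below by a positive constant depending only on $\Gamma$ and $S$. Both assertions now follow from Theorem \ref{main}(1).
\end{proof}

\section{Statement of the theorem for closed Riemann surfaces}\label{surfaces}

We now return to the classical setting. Let $X=\Gamma\backslash\mathbb D$ be a closed Riemann surface of genus at least two, with its metric of curvature $-1$, and let $E=K_X^2$. A subgroup $H\subset\Gamma$ gives a covering $Y=H\backslash\mathbb D$. Denote by $\delta(H)\in[0,1]$ the critical exponent of $H$.

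Pulling back complex structures defines a map $\iota:\Teich(X)\to\Teich(Y)$. The cotangent spaces at the base points are $A(X)$ and $A(Y)$, the Teichm\"uller norms are dual to the $L^1$ norms, and the transpose of $d\iota$ is $\Theta_Y$, see \cite{Mc89}.

\begin{theorem}\label{teich}
There are $c,C>0$, depending only on $X$, such that for every subgroup $H\subset\Gamma$,
$$
c\,(1-\delta(H))\,\,\leq\,\,1-\|\Theta_Y\|\,\,=\,\,1-\|d\iota_X\|\,\,\leq\,\,C\,(1-\delta(H)).
$$
Moreover, every tangent vector $\xi$ to $\Teich(X)$ at $X$ satisfies
$$
\|d\iota(\xi)\|\,\,\geq\,\,\big(1-C\sqrt{1-\delta(H)}\,\big)\,\|\xi\| .
$$
\end{theorem}

\begin{proof}
By the theorem of Elstrodt, Patterson and Sullivan, \cite{Su87}, we have $\lambda_0(Y)=\delta(1-\delta)$ if $\delta=\delta(H)\geq1/2$, and $\lambda_0(Y)=1/4$ otherwise. So $\lambda_0(Y)$ is comparable to $1-\delta(H)$. The first assertion follows from Theorem \ref{main}(3) and Proposition \ref{examples}(b).

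For the second, choose $\psi\in A(X)$ with $\|\psi\|=1$ and $\langle\xi,\psi\rangle=\|\xi\|$. Apply Lemma \ref{onto} to a basis of $A(X)$. This shows that $\psi$ is the Poincar\'e series of a section whose second moment is bounded independently of $\psi$. Proposition \ref{upper}, with $\ep=0$, then gives $\phi_u\in A(Y)$ with $\Theta_Y\phi_u=\psi$ and $\|\phi_u\|\leq1+C\cE(u)^{1/2}$. Thus
$$
\|d\iota(\xi)\|\,\,\geq\,\,\frac{\langle\xi,\Theta_Y\phi_u\rangle}{\|\phi_u\|}\,\,\geq\,\,\big(1-C\cE(u)^{1/2}\big)\,\|\xi\| .
$$
Take the infimum over $u$, and use Lemma \ref{spectra}.
\end{proof}

Finally, we show that the isoperimetric constant cannot replace $\lambda_0$ in these estimates. Denote by $h(Y)$ the infimum of $|\partial A|/|A|$ over the non-empty finite sets $A\subset Y_0$, where $\partial A$ is the set of edges of the Schreier graph which leave $A$. We write $\asymp$ for equality up to bounded factors.

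\begin{example}\label{cheeger}
\normalfont
Fix a surjection from $\Gamma$ onto the free group $\langle a,b\rangle$. Each connected Schreier graph of $\langle a,b\rangle$ then defines a covering of $X$. Up to bounded factors, $h$ and $\lambda$ can be computed using the generators $a$ and $b$.

Let $D$ be such a graph with $N$ vertices, where $N$ is large, and let $v$ be one of them. Cut the $b$-edge from $v$ to $vb$. To each loose end, attach the corresponding branch of the Cayley tree of $\langle a,b\rangle$. Denote by $Y_D$ the covering defined by this infinite Schreier graph, and by $T$ the union of the two branches together with $v$ and $vb$.

Every vertex inside a branch has three children. So a finite set $A$ has at least $|A\cap T|$ boundary edges, and, if it is non-empty, at least one. The set $D$ itself has two. Hence $h(Y_D)\asymp N^{-1}$. The same count within $T$, with the discrete Cheeger inequality, gives
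\begin{equation}\label{tree}
\sum_{y\in T}u(y)^2\,\,\leq\,\,C\,\cE(u).
\end{equation}

Suppose first that $a$ acts on $D$ as an $N$-cycle and that $b$ acts trivially. Each $y\in D$ satisfies $|u(y)-u(v)|^2\leq N\cE(u)$, so \eqref{tree} gives $\lambda(Y_D)\geq cN^{-2}$. The function $u(va^j)=\sin(\pi j/N)$, $0\leq j<N$, extended by zero, shows that $\lambda(Y_D)\leq CN^{-2}$.

Suppose next that $D$ belongs to a family of expanders. By \eqref{tree}, the energy of the edge which was cut is at most $C\cE(u)$. So the mean $\overline u$ of $u$ on $D$ satisfies $\sum_{y\in D}|u(y)-\overline u|^2\leq C\cE(u)$. Taking $y=v$ and using \eqref{tree} again, we get $\overline u^{\,2}\leq C\cE(u)$. Hence $\lambda(Y_D)\geq cN^{-1}$. The indicator function of $D$ shows that $\lambda(Y_D)\leq CN^{-1}$.

By Theorem \ref{main}(3) and Lemma \ref{spectra}, we have $1-\|\Theta_{Y_D}\|\asymp h(Y_D)^2$ for the first family, and $1-\|\Theta_{Y_D}\|\asymp h(Y_D)$ for the second.
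\end{example}

\end{document}
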